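\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemme}[te]{Lemma}
\newtheorem{conj}[te]{Conjecture}
\newtheorem{qu}[te]{Question}
\theoremstyle{definition}
\newtheorem{fact}[te]{Fact}
\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}
\theoremstyle{remark}
\newtheorem{rk}[te]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}

\title[Unique factorization for elementary equivalence]{Unique factorization and cancellation for elementary equivalence of groups}
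\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two arbitrary groups $G$ and $H$ are elementarily equivalent as soon as their direct powers $G^n$ and $H^n$ are, for some $n\geq 1$. This settles a conjecture that Lasserre and Oger proved for polycyclic-by-finite groups. More generally, we prove a Krull--Remak--Schmidt theorem for first-order theories: every group is elementarily equivalent to a direct product of countably many elementarily indecomposable groups, and its theory is determined by the multiplicities of such factors. We deduce that $G$ has a decidable theory if and only if $G\times G$ does. We also characterize the groups that can be cancelled from direct products up to elementary equivalence. For instance, Coxeter groups of finite rank can always be cancelled, and polycyclic-by-finite groups can be cancelled whenever the other factors are finitely generated.
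\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Direct products have been studied in the model theory of groups since the beginnings of the subject. Recall that two groups $G$ and $H$ are \emph{elementarily equivalent}, written $G\equiv H$, if they satisfy the same first-order sentences. By a classical theorem of Feferman and Vaught \cite{FV59}, the theory of a direct product is determined by the theories of its factors; in particular, $G\equiv H$ implies $G^n\equiv H^n$. Much less is known in the opposite direction, because the factors of a direct product are in general neither unique nor definable. The present paper is motivated by the following conjecture, which is recorded as open by Lasserre and Oger in \cite{LO14}.

\begin{conj}\label{conjecture}
Let $G$ and $H$ be groups. If $G^n\equiv H^n$ for some integer $n\geq 1$, then $G\equiv H$.
\end{conj}

For finite groups this follows from the Krull--Remak--Schmidt theorem, and for abelian groups it follows from Szmielew's invariants \cite{Szm55}. Lasserre and Oger proved it for polycyclic-by-finite groups, by means of an algebraic characterization of elementary equivalence in that class \cite{LO14}. Finite products of domains, where the factors are definable, were studied in \cite{KMR05}. To our knowledge, the conjecture was open even for finitely generated groups. Our first result settles it with no assumption on $G$ and $H$.

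\begin{te}\label{main}
Let $G$ and $H$ be arbitrary groups and let $n\geq 1$. Then $G^n\equiv H^n$ if and only if $G\equiv H$.
\end{te}

The corresponding statement for isomorphism is false: J\'onsson constructed non-isomorphic abelian groups with isomorphic squares \cite{Jon57}, thus answering one of Kaplansky's test problems. Theorem \ref{main} is also false for general first-order structures (see Example \ref{involutions}), so its proof has to use some group theory.

\smallskip

We will deduce Theorem \ref{main} from a factorization theorem, for which we need the following notions.

\begin{de}\label{def_ind}
A non-trivial group $P$ is \emph{elementarily indecomposable} if, for all groups $A$ and $B$, the relation $P\equiv A\times B$ implies $P\equiv A$ or $P\equiv B$. The \emph{multiplicity} of such a group $P$ in a group $G$ is
\[\nu_P(G)=\sup\lbrace n\in\N \ \vert \ G\equiv P^n\times R \text{ for some group } R\rbrace\in\N\cup\lbrace\infty\rbrace.\]
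\end{de}

For example, $\Q$, the non-abelian free groups and the infinite irreducible Coxeter groups of finite rank are elementarily indecomposable, whereas $\Z$ is not (see Subsection \ref{sec_examples}).

\begin{te}\label{factorization}
Let $G$ and $H$ be arbitrary groups, and let $P$ range over the elementarily indecomposable groups.
\begin{enumerate}[(1)]
\item The group $G$ is elementarily equivalent to the direct product of a finite or countable family of elementarily indecomposable groups.
\item For every $P$, we have $\nu_P(G\times H)=\nu_P(G)+\nu_P(H)$.
\item There is a group $R$ such that $H\equiv G\times R$ if and only if $\nu_P(G)\leq\nu_P(H)$ for every $P$.
\item We have $G\equiv H$ if and only if $\nu_P(G)=\nu_P(H)$ for every $P$.
\end{enumerate}
\end{te}

This is an analogue, for all groups, of Szmielew's classification of the theories of abelian groups and of Ziegler's decomposition theorem for the theories of modules \cite{Zie84}. For finite products it takes a familiar form. Let us call a finite direct product \emph{irredundant} if omitting any one of its factors changes its theory.

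\begin{co}\label{KRS}
Let $P_1\times\cdots\times P_m$ and $Q_1\times\cdots\times Q_n$ be irredundant products of elementarily indecomposable groups. If they are elementarily equivalent, then $m=n$ and, after renumbering, $P_i\equiv Q_i$ for every $i$.
\end{co}

We also determine which groups are $n$-th powers up to elementary equivalence (see Proposition \ref{roots}), and we obtain the following effective converse to the theorem of Feferman and Vaught.

\begin{co}\label{decidable}
There is an algorithm which, given $n\geq 1$ and a sentence $\phi$, produces a sentence $\psi$ such that, for every group $G$, we have $G\models\phi$ if and only if $G^n\models\psi$. In particular, the theory of $G$ is decidable if and only if the theory of $G^n$ is decidable.
\end{co}

We now turn to cancellation. Lasserre and Oger also proved in \cite{LO14} that $A\times G\equiv A\times H$ implies $G\equiv H$ when the three groups are polycyclic-by-finite. Some assumption is needed here, since $\Z\times\Q\equiv\Z$, and since there are non-trivial finitely generated groups isomorphic to their own square \cite{TJ74}. Our next result extends their theorem; indeed, polycyclic-by-finite groups are linear and have finitely generated center. Recall that linear groups have finite centralizer dimension (see Definition \ref{cdim}).

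\begin{te}\label{cancellation}
Let $A$ be a group.
\begin{enumerate}[(1)]
\item The implication $A\times G\equiv A\times H\Rightarrow G\equiv H$ holds for all groups $G$ and $H$ if and only if there is no non-trivial group $B$ such that $A\equiv A\times B$.
\item If $A$ has finite centralizer dimension and finite center, then this implication holds for all groups $G$ and $H$. This is the case if $A$ is a Coxeter group of finite rank.
\item If $A$ has finite centralizer dimension and finitely generated center, then this implication holds for all finitely generated groups $G$ and $H$.
\end{enumerate}
\end{te}

Our proof has a parallel in the work of Andr\'e and Paolini on homogeneity \cite{AP25}. They consider a product $G_1\times G_2$ of non-isomorphic split crystallographic groups with the same finite quotients. The two factors cannot be exchanged in $G_1\times G_2$, but they can be exchanged in its profinite completion, which is an elementary extension by a theorem of Oger \cite{Oge88}. Similarly, we study the theory of any direct product in an elementary extension where the obstructions to exchanging factors have disappeared.

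\smallskip

An arbitrary group is not an elementary subgroup of its profinite completion, so we use an ultrapower instead. The center of the ultrapower is algebraically compact, and an argument of Crawley and J\'onsson \cite{CJ64} then allows direct factors to be exchanged. It follows that the complete theories of groups form a monoid with the refinement property (Section \ref{sec_exchange}). By the theorem of Feferman and Vaught, this monoid is also an inverse limit of finite aperiodic monoids (Section \ref{sec_monoid}). We prove in Section \ref{sec_factorization} that these two properties together imply Theorem \ref{factorization}. The use of refinement to divide by $n$ goes back to Tarski's cardinal algebras \cite{Tar49}, and multiplicity functions like ours are a standard tool for refinement monoids that are generated by their prime elements (see \cite{Pie89,Weh92}). Our monoid is not generated by such elements; we use compactness to show that their finite sums are dense. Theorem \ref{cancellation} is proved in Section \ref{sec_cancellation}.

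\smallskip

The same proof applies to rings, including Lie rings (see Proposition \ref{rings}). On the other hand, the exchange argument does not respect parameters, which leaves the following question open.

\begin{qu}
Let $u$ and $v$ be finite tuples of elements of groups $G$ and $H$ respectively. Suppose that their diagonal images in $G^n$ and $H^n$ have the same type. Do $u$ and $v$ have the same type?
\end{qu}

\subsection{Notation}

We write $Z(G)$ for the center of $G$, $G^{\ab}$ for its abelianization, and $C_G(X)$ for the centralizer of a subset $X$. Infinite direct products are unrestricted, and the empty product is the trivial group. The complete theory of $G$ in the language of groups is denoted by $[G]$. In a commutative monoid, written additively, $x\leq y$ means that $y=x+z$ for some $z$.

\section{The monoid of theories of groups}\label{sec_monoid}

\subsection{Preliminaries on direct products}

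Let $\T$ be the set of complete theories of groups. We give $\T$ the Stone topology, whose clopen sets are the sets $U_\phi=\lbrace a\in\T \ \vert \ \phi\in a\rbrace$, where $\phi$ is a sentence. This space is compact and Hausdorff.

We will use the theorem of Feferman and Vaught in the following form. It is obtained by combining their reduction to the Boolean algebra of subsets of the index set with Skolem's elimination of quantifiers for atomic Boolean algebras.

\begin{fact}[{\cite{FV59}, see also \cite[Section 6.3]{CK90}}]\label{FV}
For every sentence $\phi$ there are an integer $t\geq 1$ and sentences $\theta_1,\ldots,\theta_r$, exactly one of which holds in any given group, with the following property. For every non-empty family of groups $(G_i)_{i\in I}$, the truth value of $\phi$ in $\prod_{i\in I}G_i$ depends only on the $r$ numbers
\[\min\big(t,\ \#\lbrace i\in I \ \vert \ G_i\models\theta_j\rbrace\big),\qquad 1\leq j\leq r.\]
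\end{fact}

In particular, the formula $[G]+[H]=[G\times H]$ makes $\T$ a commutative monoid, whose neutral element $0$ is the theory of the trivial group. Likewise, the sum $\sum_{i\in\N}[G_i]=[\prod_{i\in\N}G_i]$ of a sequence of theories is well defined.

\subsection{Finite quotients}

A commutative monoid is \emph{aperiodic} if, for each element $x$, there is an integer $t$ such that $tx=(t+1)x$.

\begin{lemme}\label{antisymmetric}
In an aperiodic commutative monoid, $\leq$ is a partial order.
\end{lemme}

\begin{proof}
Only antisymmetry needs a proof. Suppose that $y=x+u$ and $x=y+v$, and choose $t$ such that $tu=(t+1)u$. Then $x=x+tu+tv$, and so $y=x+(t+1)u+tv=x$.
\end{proof}

The next proposition is essentially well known. In particular, the antisymmetry of $\leq$ on $\T$ is due to Galvin \cite{Gal70}.

\begin{prop}\label{profinite}
There is an inverse sequence $(M_m)_{m\geq 1}$ of finite aperiodic commutative monoids, with compatible continuous surjective morphisms $h_m:\T\rightarrow M_m$, such that the induced map $\T\rightarrow\varprojlim M_m$ is an isomorphism and a homeomorphism. Moreover:
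\begin{enumerate}[(1)]
\item addition is continuous on $\T$;
\item $\leq$ is a partial order on $\T$, and it is closed as a subset of $\T\times\T$;
\item the sum of a sequence in $\T$ is the limit of its partial sums, and it is their least upper bound.
\end{enumerate}
\end{prop}

\begin{proof}
For a sentence $\phi$, write $a\sim_\phi b$ if, for every $c\in\T$, we have $\phi\in a+c$ exactly when $\phi\in b+c$. This is a congruence on the monoid $\T$. Let $t,\theta_1,\ldots,\theta_r$ be given by Fact \ref{FV}. If $a$ and $b$ contain the same $\theta_j$, then $a\sim_\phi b$. Hence $\sim_\phi$ has finitely many classes, and they are clopen. Fact \ref{FV} also shows that $ta\sim_\phi(t+1)a$ for every $a$.

\smallskip\noindent
Enumerate the sentences as $\phi_1,\phi_2,\ldots$, and let $h_m:\T\rightarrow M_m$ be the quotient by the intersection of $\sim_{\phi_1},\ldots,\sim_{\phi_m}$. Then $M_m$ is finite and aperiodic, and $h_m$ is continuous. Taking $c=0$ above, we see that the maps $h_m$ separate the points of $\T$. The map $\T\rightarrow\varprojlim M_m$ is thus a continuous injective morphism with dense image. Since $\T$ is compact, it is an isomorphism and a homeomorphism. This also proves (1).

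\smallskip\noindent
If $a\leq b\leq a$, then $h_m(a)=h_m(b)$ for every $m$ by Lemma \ref{antisymmetric}, so $a=b$. The relation $\leq$ is the image of the compact space $\T\times\T$ under the continuous map $(a,c)\mapsto(a,a+c)$, so it is closed. This proves (2).

\smallskip\noindent
Finally, let $(G_i)_{i\in\N}$ be a sequence of groups. For each sentence $\phi$, the numbers in Fact \ref{FV} are the same for $(G_i)_{i\in\N}$ and for $(G_i)_{i\leq k}$ when $k$ is large. So the partial sums converge to the sum. The sum is clearly an upper bound for them, and it is the least one because $\leq$ is closed.
\end{proof}

\section{Exchanging direct factors in an elementary extension}\label{sec_exchange}

\subsection{Preliminaries on ultrapowers and algebraically compact groups}

An abelian group $Z$ is \emph{algebraically compact}, or \emph{pure-injective}, if a system of $\Z$-linear equations with constants in $Z$ has a solution in $Z$ whenever each of its finite subsystems does. We will need three classical results.

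\begin{fact}[{Keisler--Shelah, see \cite[Section 6.1]{CK90}}]\label{KS}
If $G\equiv H$, then there is an ultrafilter $\mathcal{U}$ such that the ultrapowers $G^{\mathcal{U}}$ and $H^{\mathcal{U}}$ are isomorphic.
\end{fact}

\begin{fact}[{see \cite{EF72} and \cite[Section 6.1]{CK90}}]\label{compact}
The ultrapower of an abelian group with respect to a non-principal ultrafilter on $\N$ is $\aleph_1$-saturated, and therefore algebraically compact.
\end{fact}

The third result says that algebraically compact abelian groups have the exchange property. It holds for algebraically compact modules over any ring, and it has its origin in the work of Warfield on injective objects \cite{War69}.

\begin{fact}[\cite{ZZ84}]\label{exchange}
Let $V=V_1\oplus V_2$ be an abelian group, and let $Z$ be an algebraically compact direct summand of $V$. Then there are subgroups $W_1\subset V_1$ and $W_2\subset V_2$ such that $V=Z\oplus W_1\oplus W_2$.
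\end{fact}

\subsection{The refinement property}

Crawley and J\'onsson showed that the exchange property passes from the center of a group to the group itself \cite{CJ64}. We include a proof of the case that we need.

\begin{lemme}\label{CJ}
Let $K$ be a group with two internal direct decompositions $K=A\times B=C\times D$. Suppose that $Z(A)$ is algebraically compact. Then there are decompositions $C=C_1\times C_2$ and $D=D_1\times D_2$ such that $A\simeq C_1\times D_1$ and $B\simeq C_2\times D_2$.
\end{lemme}

\begin{proof}
Set $Z=Z(A)$ and $L=C_K(A)=Z\times B$. Two elements of $C\times D$ commute if and only if their components do. So, if $cd\in L$ with $c\in C$ and $d\in D$, then $c$ and $d$ both centralize $A$. Hence $L=C'\times D'$, where $C'=L\cap C$ and $D'=L\cap D$. Abelianizing the two decompositions of $L$, we get
\[L^{\ab}=Z\oplus B^{\ab}=(C')^{\ab}\oplus(D')^{\ab}.\]
By Fact \ref{exchange}, there are subgroups $W_1\subset(C')^{\ab}$ and $W_2\subset(D')^{\ab}$ such that $L^{\ab}=Z\oplus W_1\oplus W_2$. Let $C_2\subset C'$ and $D_2\subset D'$ be their preimages, and set $E=C_2\times D_2$. Then $E$ is the preimage of $W_1\oplus W_2$ in $L$. Therefore $L=ZE$ and $Z\cap E=1$.

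\smallskip\noindent
The subgroup $E$ centralizes $A$, and $K=AL=AE$. Moreover, $A\cap L=Z$, so $A\cap E=Z\cap E=1$. It follows that
\[K=A\times C_2\times D_2,\]
and thus $B\simeq K/A\simeq C_2\times D_2$. Since $C_2$ is a direct factor of $K$ contained in $C$, we have $C=C_1\times C_2$ with $C_1=C\cap(A\times D_2)$. In the same way, $D=D_1\times D_2$ for some $D_1$. Finally, $A\simeq K/E\simeq C_1\times D_1$.
\end{proof}

We can now prove that $\T$ has the \emph{refinement property}.

\begin{te}\label{refinement}
Let $a,b,c,d\in\T$ be such that $a+b=c+d$. Then there exist $c_1,c_2,d_1,d_2\in\T$ such that
\[a=c_1+d_1,\qquad b=c_2+d_2,\qquad c=c_1+c_2,\qquad d=d_1+d_2.\]
\end{te}

\begin{proof}
Let $A,B,C,D$ be groups with theories $a,b,c,d$. Ultrapowers preserve theories and commute with finite direct products. So, by Fact \ref{KS}, we may assume that $A\times B\simeq C\times D$. Taking a further ultrapower, with respect to a non-principal ultrafilter on $\N$, we get $A^*\times B^*\simeq C^*\times D^*$. The center of $A^*$ is the ultrapower of $Z(A)$, so it is algebraically compact by Fact \ref{compact}. We conclude by applying Lemma \ref{CJ} and taking the theories of the four groups that it provides.
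\end{proof}

\section{Unique factorization}\label{sec_factorization}

We say that $p\in\T$ is \emph{indecomposable} if $p\neq 0$ and if $p=x+y$ implies $p=x$ or $p=y$. These are exactly the theories of the elementarily indecomposable groups. For such a $p$ and for $a\in\T$, set
\[\nu_p(a)=\sup\lbrace n\in\N \ \vert \ np\leq a\rbrace,\]
so that $\nu_{[P]}([G])=\nu_P(G)$. Note that $\nu_p$ is non-decreasing, and that $np\leq a$ if and only if $n\leq\nu_p(a)$.

\subsection{Existence of factorizations}

The order on $\T$ is not well-founded, so we cannot factorize a theory by direct induction. The following key lemma gets around this by combining compactness in $\T$ with induction in a finite quotient.

\begin{lemme}\label{key}
Let $m\geq 1$ and $a\in\T$. There is a finite (possibly empty) sum $s$ of indecomposable elements such that $s\leq a$ and $h_m(s)=h_m(a)$.
\end{lemme}

\begin{proof}
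Write $h=h_m$. We argue by induction on $h(a)$ in the finite partially ordered set $M_m$. The set
\[X=\lbrace x\in\T \ \vert \ x\leq a \text{ and } h(x)=h(a)\rbrace\]
contains $a$, and it is compact by Proposition \ref{profinite}. If $Y\subset X$ is a chain, then the closed sets $\lbrace x\in X \ \vert \ x\leq y\rbrace$, for $y\in Y$, have the finite intersection property. So $Y$ has a lower bound in $X$. By Zorn's lemma, $X$ has a minimal element $x$.

\smallskip\noindent
If $x$ is zero or indecomposable, we take $s=x$. Otherwise, $x=y+z$ with $y\neq x$ and $z\neq x$. By minimality, neither $y$ nor $z$ belongs to $X$. As $y,z\leq a$, this means that $h(y)<h(a)$ and $h(z)<h(a)$. By the induction hypothesis, there are finite sums of indecomposable elements $y'\leq y$ and $z'\leq z$ with $h(y')=h(y)$ and $h(z')=h(z)$. Then $s=y'+z'$ satisfies $s\leq x\leq a$ and $h(s)=h(x)=h(a)$.
\end{proof}

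\begin{prop}\label{existence}
Every $a\in\T$ is the sum of a finite or countable family of indecomposable elements.
\end{prop}

\begin{proof}
We define finite sums of indecomposable elements $x_m\leq a$, starting from $x_0=0$. Given $x_{m-1}$, write $a=x_{m-1}+r$. Lemma \ref{key} provides a finite sum of indecomposable elements $s_m\leq r$ with $h_m(s_m)=h_m(r)$. Set $x_m=x_{m-1}+s_m$. Then $x_m\leq a$ and $h_m(x_m)=h_m(a)$. Hence $x_m$ converges to $a$. By Proposition \ref{profinite}(3), $a$ is the sum of all the terms of $s_1,s_2,\ldots$.
\end{proof}

\subsection{Multiplicities}

\begin{lemme}\label{additive}
Let $p$ be indecomposable. Then $\nu_p(a+b)=\nu_p(a)+\nu_p(b)$ for all $a,b\in\T$.
\end{lemme}

\begin{proof}
The inequality $\geq$ is clear. For the other one, we prove by induction on $n$ that, if $np\leq a+b$, then there are integers $i,j\geq 0$ with $i+j=n$, $ip\leq a$ and $jp\leq b$. This is obvious for $n=0$. For $n\geq 1$, write $a+b=p+c$ with $(n-1)p\leq c$. By Theorem \ref{refinement},
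\[a=a_1+a_2,\qquad b=b_1+b_2,\qquad p=a_1+b_1,\qquad c=a_2+b_2\]
for some $a_1,a_2,b_1,b_2\in\T$. Since $p$ is indecomposable, we may assume by symmetry that $p=a_1$. The induction hypothesis gives $i+j=n-1$ with $ip\leq a_2$ and $jp\leq b_2$. Then $(i+1)p\leq a$ and $jp\leq b$.
\end{proof}

\begin{lemme}\label{absorb}
If $p<q$ and $q$ is indecomposable, then $p+q=q$.
\end{lemme}

\begin{proof}
Write $q=p+z$. As $q\neq p$, we have $q=z$.
\end{proof}

\begin{lemme}\label{independent}
Let $p_1,\ldots,p_k$ be distinct indecomposable elements, let $n_1,\ldots,n_k$ be positive integers, and let $b\in\T$. If $n_i\leq\nu_{p_i}(b)$ for every $i$, then $n_1p_1+\cdots+n_kp_k\leq b$.
\end{lemme}

\begin{proof}
If $p_i<p_j$, then deleting the term $n_ip_i$ does not change the sum, by Lemma \ref{absorb}. So we may assume that the $p_i$ are pairwise incomparable. We argue by induction on $k$, the case $k=0$ being trivial. By the induction hypothesis,
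\[b=n_1p_1+\cdots+n_{k-1}p_{k-1}+r\]
for some $r\in\T$. For $i<k$ we have $p_k\not\leq p_i$, that is $\nu_{p_k}(p_i)=0$. Lemma \ref{additive} now gives $\nu_{p_k}(r)=\nu_{p_k}(b)\geq n_k$. Hence $n_kp_k\leq r$, and the lemma follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{factorization}]
Point (1) is Proposition \ref{existence}, and point (2) is Lemma \ref{additive}. For (3), set $a=[G]$ and $b=[H]$. If $a\leq b$, then $\nu_p(a)\leq\nu_p(b)$ for every $p$. Conversely, suppose that these inequalities hold, and write $a$ as a sum of indecomposable elements. A partial sum has the form $n_1p_1+\cdots+n_kp_k$ with distinct $p_i$. Since $n_ip_i\leq a$, we have $n_i\leq\nu_{p_i}(a)\leq\nu_{p_i}(b)$. By Lemma \ref{independent}, every partial sum is therefore bounded by $b$, and so $a\leq b$ by Proposition \ref{profinite}(3). Point (4) follows from (3), because $\leq$ is antisymmetric.
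\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G\equiv H$, then $G^n\equiv H^n$ by Fact \ref{FV}. Conversely, suppose that $G^n\equiv H^n$. By Theorem \ref{factorization}(2), we have $n\,\nu_P(G)=n\,\nu_P(H)$ for every elementarily indecomposable group $P$. Multiplication by $n$ is injective on $\N\cup\lbrace\infty\rbrace$, so $\nu_P(G)=\nu_P(H)$ for every $P$. Hence $G\equiv H$ by Theorem \ref{factorization}(4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{KRS}]
Let $a=n_1p_1+\cdots+n_kp_k$ be the theory of an irredundant product, with distinct indecomposable $p_i$ and with $n_i\geq 1$. We show that $a$ determines the pairs $(p_i,n_i)$. By irredundancy and Lemma \ref{absorb}, the $p_i$ are pairwise incomparable. By Lemma \ref{additive}, every indecomposable element below $a$ lies below some $p_i$. So the $p_i$ are exactly the maximal indecomposable elements below $a$. If $2p_i=p_i$, then $n_i=1$ by irredundancy. Otherwise $2p_i\not\leq p_i$ by antisymmetry, so $\nu_{p_i}(p_i)=1$, and $n_i=\nu_{p_i}(a)$ by Lemma \ref{additive}.
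\end{proof}

\begin{proof}[Proof of Corollary \ref{decidable}]
The map $a\mapsto na$ is continuous on $\T$, and it is injective by Theorem \ref{main}. The images of $U_\phi$ and $U_{\neg\phi}$ are thus disjoint compact sets, and some clopen set $U_\psi$ contains the first and avoids the second. This sentence $\psi$ has the required property.

\smallskip\noindent
It remains to find $\psi$ effectively. For any sentence $\chi$, replacing each variable with an $n$-tuple of variables yields a sentence $\chi^{(n)}$ such that $G^n\models\chi$ if and only if $G\models\chi^{(n)}$. The algorithm searches for a sentence $\psi$ together with a proof of $\phi\leftrightarrow\psi^{(n)}$ from the group axioms. It halts by the previous paragraph and the completeness theorem. The maps $\phi\mapsto\psi$ and $\chi\mapsto\chi^{(n)}$ reduce the theories of $G$ and $G^n$ to each other.
\end{proof}

\subsection{Existence of roots}

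Theorem \ref{main} says that $n$-th roots are unique in $\T$. The multiplicities also tell us when they exist.

\begin{prop}\label{roots}
Let $G$ be a group and let $n\geq 1$. There is a group $K$ such that $G\equiv K^n$ if and only if every finite multiplicity $\nu_P(G)$ is divisible by $n$.
\end{prop}

\begin{proof}
The condition is necessary by Theorem \ref{factorization}(2). Suppose that it holds. Write $a=[G]$ as a sum of indecomposable elements, and let $\mathcal{P}$ be the countable set of the terms that occur. Let $b$ be the sum of a family in which each $p\in\mathcal{P}$ is repeated $\nu_p(a)/n$ times (countably many times if $\nu_p(a)=\infty$).

\smallskip\noindent
If $y$ is a partial sum of $b$, then $ny\leq a$ by Lemma \ref{independent}. Passing to the limit, we get $nb\leq a$. Conversely, a partial sum $x$ of $a$ involves each $p\in\mathcal{P}$ at most $\nu_p(a)$ times. So $x\leq ny\leq nb$ for some partial sum $y$ of $b$, and hence $a\leq nb$. Thus $a=nb$.
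\end{proof}

\begin{co}
If $G^m\equiv H^n$, where $m$ and $n$ are coprime positive integers, then there is a group $K$ such that $G\equiv K^n$ and $H\equiv K^m$.
\end{co}

\begin{proof}
We have $m\,\nu_P(G)=n\,\nu_P(H)$, so $n$ divides every finite $\nu_P(G)$. Let $K$ be given by Proposition \ref{roots}. Then $H^n\equiv(K^m)^n$, and Theorem \ref{main} applies.
\end{proof}

\section{Cancellation}\label{sec_cancellation}

\subsection{Factors of infinite multiplicity}

By Theorem \ref{factorization}, we have $A\times G\equiv A\times H$ if and only if $\nu_P(G)=\nu_P(H)$ for every $P$ such that $\nu_P(A)$ is finite. We are thus led to study the factors of infinite multiplicity.

\begin{lemme}\label{infinite}
Let $P$ be elementarily indecomposable. Then $\nu_P(A)=\infty$ if and only if $A\equiv A\times P$.
\end{lemme}

\begin{proof}
If $A\equiv A\times P$, then $A\equiv A\times P^n$ for every $n$. Conversely, set $a=[A]$ and $p=[P]$, and suppose that $\nu_p(a)=\infty$. Let $q$ be indecomposable. If $\nu_q(p)>0$, then $nq\leq np\leq a$ for every $n$, so $\nu_q(a)=\infty$. In all cases $\nu_q(a)+\nu_q(p)=\nu_q(a)$, and hence $a+p=a$ by Theorem \ref{factorization}.
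\end{proof}

\begin{de}\label{cdim}
The \emph{centralizer dimension} of a group $G$ is the supremum of the integers $d$ for which there exist $x_1,\ldots,x_d\in G$ with
\[G\supsetneq C_G(x_1)\supsetneq C_G(x_1,x_2)\supsetneq\cdots\supsetneq C_G(x_1,\ldots,x_d).\]
\end{de}

The existence of such a chain of length $d$ is expressed by a sentence, so the centralizer dimension of $G$ depends only on $[G]$. A subgroup of $\mathrm{GL}_r(k)$, where $k$ is a field, has centralizer dimension at most $r^2$, because centralizers in the matrix algebra are linear subspaces.

\smallskip

Recall that the non-trivial torsion-free divisible abelian groups are exactly the groups elementarily equivalent to $\Q$. This class is closed under direct products and under taking non-trivial direct factors. It follows that $\Q$ is elementarily indecomposable, that $\nu_{\Q}$ takes only the values $0$ and $\infty$, and that $\nu_P(\Q)=0$ whenever $P\not\equiv\Q$.

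\begin{lemme}\label{only_Q}
Let $A$ be a group of finite centralizer dimension with finitely generated center, and let $P$ be elementarily indecomposable. If $\nu_P(A)=\infty$, then $P\equiv\Q$ and $Z(A)$ is infinite.
\end{lemme}

\begin{proof}
For every $n$ there is a group $R_n$ such that $A\equiv P^n\times R_n$. If $P$ were not abelian, choosing a non-central element $x_i$ in the $i$-th copy of $P$ would show that $A$ has centralizer dimension at least $n$, for every $n$. So $P$ is abelian. Since the center is definable, we get $Z(A)\equiv P^n\times Z(R_n)$ for every $n$. In particular, $Z(A)$ is infinite.

\smallskip\noindent
Let $\ell$ be a prime number, and write $Z=Z(A)$ additively. The group $Z/\ell Z$ and the subgroup $Z[\ell]$ of elements killed by $\ell$ are finite, and their orders depend only on the theory of $Z$. Hence $\vert P/\ell P\vert^n\leq\vert Z/\ell Z\vert$ and $\vert P[\ell]\vert^n\leq\vert Z[\ell]\vert$ for every $n$. So $P$ is divisible and torsion-free.
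\end{proof}

\subsection{Finitely generated groups}

We now show that $\Q$ can be cancelled when the other factors are finitely generated.

\begin{lemme}\label{width}
Let $G$ be a group such that $\nu_{\Q}(G)=0$. Then there are integers $e,k\geq 1$ such that, for every $z\in Z(G)$, the element $z^e$ is a product of $k$ commutators.
\end{lemme}

\begin{proof}
Suppose not. For each $N\geq 1$, choose $z_N\in Z(G)$ such that $z_N^{(N!)^2}$ is not a product of $N\cdot N!$ commutators. Let $G^*$ be the ultrapower of $G$ with respect to a non-principal ultrafilter on the positive integers. For $q\in\Q$, the number $qN!$ is an integer when $N$ is large. So we can define a morphism $\iota:\Q\rightarrow Z(G^*)$ by sending $q$ to the class of $(z_N^{qN!})_N$.

\smallskip\noindent
Suppose that $\iota(j)$ is a product of $l$ commutators, for some integers $j,l\geq 1$. Then $z_N^{jN!}$ is a product of $l$ commutators for some $N\geq\max(j,l)$. Raising it to the power $N!/j$ contradicts the choice of $z_N$. Therefore $\iota$ induces an embedding of $\Q$ into $(G^*)^{\ab}$. Since $\Q$ is divisible, this embedding splits, which gives a morphism $\rho:G^*\rightarrow\Q$ with $\rho\circ\iota=\mathrm{id}$. As $\iota(\Q)$ is central, we obtain $G^*=\iota(\Q)\times\ker\rho$. This contradicts $\nu_{\Q}(G)=0$.
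\end{proof}

\begin{prop}\label{cancel_Q}
Let $G$ and $H$ be finitely generated groups. If $G\times\Q\equiv H\times\Q$, then $G\equiv H$.
\end{prop}

\begin{proof}
We have $\nu_P(G)=\nu_P(H)$ for every $P\not\equiv\Q$. Suppose that $G\not\equiv H$. By Theorem \ref{factorization}(4), we may assume that $\nu_{\Q}(G)=0$ and $\nu_{\Q}(H)=\infty$. Lemma \ref{infinite} then gives $H\equiv H\times\Q\equiv G\times\Q$.

\smallskip\noindent
Let $e$ and $k$ be given by Lemma \ref{width}. For a group $K$, let $I(K)$ be the set of those $z\in Z(K)$ for which $z^e$ is a product of $k$ commutators. This set is defined by a formula that does not depend on $K$, and $I(G\times\Q)=Z(G)\times\lbrace 0\rbrace$. So the following statements hold for $K=G\times\Q$:
\begin{enumerate}[(a)]
\item $I(K)$ is a proper subgroup of $Z(K)$;
\item $Z(K)/I(K)$ is divisible;
\item for all $j,l\geq 1$, if $z\in Z(K)$ and $z^j$ is a product of $l$ commutators, then $z\in I(K)$.
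\end{enumerate}
Each of them is expressed by a set of sentences, so they hold for $K=H$ as well. By (c) and the definition of $I(H)$, this subgroup is the kernel of the natural morphism from $Z(H)$ to the quotient of $H^{\ab}$ by its torsion subgroup. That quotient is free abelian, because $H$ is finitely generated. By (a) and (b), it contains a non-trivial divisible subgroup, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cancellation}]
If $A\equiv A\times B$ with $B$ non-trivial, then the implication fails for $G=1$ and $H=B$. If there is no such $B$, then every multiplicity $\nu_P(A)$ is finite by Lemma \ref{infinite}, and the implication follows from Theorem \ref{factorization}. This proves (1).

\smallskip\noindent
Under the assumptions of (2), every multiplicity $\nu_P(A)$ is finite by Lemma \ref{only_Q}, and we conclude in the same way. Coxeter groups of finite rank satisfy these assumptions, since they are linear and have finite center.

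\smallskip\noindent
Under the assumptions of (3), Lemma \ref{only_Q} shows that $\nu_P(A)$ is finite for every $P\not\equiv\Q$. So $A\times G\equiv A\times H$ implies $\nu_P(G)=\nu_P(H)$ for all these $P$. Since $\nu_{\Q}(\Q)=\infty$, Theorem \ref{factorization} gives $G\times\Q\equiv H\times\Q$. Hence $G\equiv H$ by Proposition \ref{cancel_Q}.
\end{proof}

\section{Examples and other structures}

\subsection{Elementarily indecomposable groups}\label{sec_examples}

A directly indecomposable group need not be elementarily indecomposable. Indeed, by Szmielew's theorem,
\[\Z\equiv\Z_{(2)}\times\prod_{\ell\neq 2}\Z_{(\ell)},\]
where $\Z_{(\ell)}$ is the localization of $\Z$ at the prime $\ell$. The first factor is $3$-divisible and the second is $2$-divisible, so neither is elementarily equivalent to $\Z$. This does not happen for centerless groups of finite centralizer dimension, by a standard definability argument.

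\begin{prop}
Let $P$ be a non-trivial, directly indecomposable group with trivial center and finite centralizer dimension. Then $P$ is elementarily indecomposable.
\end{prop}

\begin{proof}
Let $d$ be the centralizer dimension of $P$, and suppose that $P\equiv K=A\times B$ with $A$ and $B$ non-trivial. The group $K$ has trivial center, so $A=C_K(B)$ and $B=C_K(A)$. It also has centralizer dimension $d$, so every centralizer in $K$ is the centralizer of a $d$-tuple. Hence $K$ satisfies the sentence which says that the group is the internal direct product of two non-trivial centralizers of $d$-tuples. Then $P$ satisfies this sentence too, a contradiction. So $P\equiv A\times B$ forces $A$ or $B$ to be trivial.
\end{proof}

This applies to non-abelian free groups. It also applies to infinite irreducible Coxeter groups of finite rank, which are centerless and directly indecomposable (see \cite{Par07}).

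\subsection{Other structures}

Section \ref{sec_monoid} uses nothing specific to groups, but Theorem \ref{main} fails for general structures.

\begin{ex}\label{involutions}
For $i\in\lbrace 1,2\rbrace$, let $X_i$ be a countable set equipped with an involution that has infinitely many fixed points and exactly $i$ orbits of size two. Then $X_1\not\equiv X_2$. However, both $X_1\times X_1$ and $X_2\times X_2$ have infinitely many fixed points and infinitely many orbits of size two, so they are isomorphic.
\end{ex}

In contrast, our proof carries over to rings. Here a \emph{ring} is an abelian group with a biadditive product, which is not assumed to be associative or to have a unit.

\begin{prop}\label{rings}
Theorems \ref{main} and \ref{factorization} hold for rings, in the language $\lbrace +,-,0,\cdot\rbrace$.
\end{prop}

\begin{proof}
Facts \ref{FV} and \ref{KS} hold for rings, and Section \ref{sec_factorization} uses only Proposition \ref{profinite} and Theorem \ref{refinement}. So it suffices to adapt Lemma \ref{CJ}, with the center of $A$ replaced by $Z=\lbrace x\in A \ \vert \ xA=Ax=0\rbrace$. The formation of $Z$ commutes with ultrapowers, so we may again assume that its additive group is algebraically compact.

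\smallskip\noindent
Let $K=A\times B=C\times D$, and let $L=\lbrace x\in K \ \vert \ xA=Ax=0\rbrace$. Then $L=Z\times B=C'\times D'$, where $C'=L\cap C$ and $D'=L\cap D$. For a ring $S$, let $S^{\ab}$ denote the quotient of its additive group by the subgroup generated by all products. We have $L^{\ab}=Z\oplus B^{\ab}=(C')^{\ab}\oplus(D')^{\ab}$. The preimages $C_2\subset C'$ and $D_2\subset D'$ of the subgroups given by Fact \ref{exchange} are subrings, since they contain all the products in $C'$ and $D'$ respectively. As in Lemma \ref{CJ}, we obtain $K=A\times C_2\times D_2$, and the rest of that proof is unchanged.
\end{proof}

\end{document}
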